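# Kalai's approximation conjecture beyond smooth bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalai conjectured that the $g$-vectors of simplicial polytopes approximating a $C^1$ convex body diverge from both the lower and the upper bounds of the $g$-theorem. Both statements are now known. We extend them to non-smooth bodies, and for the lower bounds we find the sharp dimension thresholds. The main tool is a stability form of the generalized lower bound theorem, valid also in the middle dimension.

## 1. Introduction

Throughout, $d\ge3$ and $K\subset\mathbb R^d$ is a convex body. We write $P_n\to K$ for simplicial $d$-polytopes converging to $K$ in the Hausdorff metric.

The *shadow* of a set of monomials of degree $j$ is the set of their divisors of degree $j-1$. Let $\partial_j(a)$ be the least size of the shadow of $a$ such monomials. The $g$-theorem gives $g_k\ge0$ for $k\le d/2$, and
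$$\delta_k:=g_k-\partial_{k+1}(g_{k+1})\ge0\qquad(1\le k\le d/2-1).$$

### Previous results

Kalai [K] conjectured that if $\partial K$ is $C^1$ and $P_n\to K$, then (i) $g_k(P_n)\to\infty$ and (ii) $\delta_k(P_n)\to\infty$.

- Adiprasito, Nevo and Samper [ANS] proved (i), with the optimal rate for $C^2$ bodies.
- Adiprasito, Burens and Nevo [ABN] extended (i) to the toric $g$-numbers of non-simplicial polytopes.
- Hakavuori [H] recently proved (ii).

These approximation theorems all assume that $K$ is smooth. The proofs in [ANS, H] construct many stresses that are far apart in the graph of $P_n$. Without smoothness, that graph may have diameter two, or even one.

### New results

A simplex in $K$ is *hollow* if it meets $\operatorname{int}K$ and all its proper faces lie in $\partial K$.

**Theorem 1.** *Let $1\le k\le d/2$ and $P_n\to K$. Then $g_k(P_n)\to\infty$ in each of the following cases.*

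*(a) Some extreme point of $K$ has a neighbourhood in $\partial K$ on which all normal cones have dimension at most $d-k$.*

*(b) Some extreme point of $K$ has a neighbourhood in $\partial K$ containing no convex set of dimension $d-k$.*

*(c) $K$ is not a polytope and has no hollow simplex of dimension at least $d-k$.*

*For every $2\le k\le d/2$, each of the three statements becomes false if $d-k$ is replaced by $d-k+1$.*

The main theorem of [ANS] is the case of (a) in which all normal cones of $K$ have dimension $1$. Part (b) covers all strictly convex bodies.

For a more general statement, call $v\in\partial K$ a *$k$-corner* if $v$ is a vertex of a simplex $\sigma\subset K$ such that $\sigma$ meets $\operatorname{int}K$ and all faces of $\sigma$ of dimension at most $d-k$ containing $v$ lie in $\partial K$. Let $\mathcal E_k$ be the set of extreme points of $K$ outside the closure of the set of $k$-corners. Points of $K$ are *cofacial* if they lie in a common supporting hyperplane. Below, $C_d$ depends only on $d$.

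**Theorem 2.** *Let $P_n\to K$.*

*(i) If $1\le k\le d/2$ and $g=\liminf g_k(P_n)$ is finite, then $|\mathcal E_k|\le C_d\,g^{4k}$.*

*(ii) Let $1\le k\le d/2-1$. If no point of $\partial K$ is cofacial with every accumulation point of $\mathcal E_k$, then $\delta_k(P_n)\to\infty$.*

*In particular, both parts of Kalai's conjecture hold as soon as one extreme point has a neighbourhood in $\partial K$ that is $C^1$ or contains no segment.*

Both theorems rest on the following structure theorem.

**Theorem 3.** *Let $P$ be a simplicial $d$-polytope and $1\le k\le d/2$. There is a set $U$ of at most $C_d\,g_k(P)^{4k}$ vertices with the following property.*

$(\ast)$ *Every point of $P\setminus\operatorname{conv}U$ lies in the convex hull of a set $\sigma$ of $d+1$ vertices such that $F\cup\{v\}$ spans a proper face of $P$ whenever $v\in\sigma\setminus U$, $F\subset\sigma$ and $|F|\le d-k$.*

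For $g_k=0$ this is the covering by a $(k-1)$-stacked triangulation found by Murai and Nevo [MN].

Theorem 3 implies that a simplicial polytope with no missing face (minimal non-face) of dimension at least $d-k$ has at most $C_d\,g_k^{4k}$ vertices. Indeed, a set $\sigma\not\subset U$ as in $(\ast)$ would be a proper face with $d+1$ vertices, so $P=\operatorname{conv}U$. For $2k<d$, such a bound follows from McMullen's formula (compare [NZ2]). For $d=2k$ that formula gives no information, and the bound appears to be new in general. Section 4 treats this case.

We consider only simplicial polytopes, and do not claim that the exponent $4k$ is optimal.

## 2. Preliminaries

Let $P$ be a simplicial $d$-polytope with $0$ in its interior, vertex set $V$ and boundary complex $\Delta$. Complexes are families of subsets of $V$, and singletons need not be faces. Homology and the Cohen–Macaulay property are taken over $\mathbb R$; see [S2] for background.

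For a complex $X$, let $X^{[m]}$ consist of the sets all of whose subsets of size at most $m$ belong to $X$. Its Stanley–Reisner ideal is generated by the elements of degree at most $m$ in that of $X$.

In $R=\mathbb R[x_v:v\in V]$ put $\theta_i=\sum_v v_ix_v$, $\Theta=(\theta_1,\dots,\theta_d)$ and $\ell=\sum_vx_v$. Define
$$H(X)=\mathbb R[X]/(\Theta),\quad A(X)=H(X)/(\ell),\quad H=H(\Delta),\quad H_v=H(\operatorname{st}v).$$
Superscripts denote degrees.

Let $x_v$ act as $\partial/\partial y_v$ on polynomials in variables $y_v$. The dual of $A^j(X)$ is then the space $\mathcal S^j(X)$ of *stresses* [L]. These are the forms of degree $j$ that are annihilated by $\Theta$ and $\ell$ and whose monomials are supported on faces of $X$.

We use the following known results.

**(F1)** [S2] The sequence $\Theta$ is regular on $\mathbb R[\Delta]$ and on $\mathbb R[\operatorname{st}v]$. The algebras $H$ and $H_v$ satisfy Poincaré duality, with top degrees $d$ and $d-1$. Their Hilbert functions are the $h$-vectors of $\Delta$ and $\operatorname{lk}v$. Multiplication by $x_v$ defines an $H$-linear map $H_v\to H$. Fix an isomorphism $\int:H^d\to\mathbb R$. Then $\int x_v(\cdot)$ is nonzero on $H_v^{d-1}$.

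**(F2)** (Hard Lefschetz [S1, M2].) The maps $\ell^{d-2j}:H^j\to H^{d-j}$ and $\ell^{d-1-2j}:H_v^j\to H_v^{d-1-j}$ are bijective whenever the exponents are nonnegative.

**(F3)** (Hodge–Riemann [M2].) If $d=2k$, the form $\int\omega\omega'$ is definite on $\ker(\ell:H^k\to H^{k+1})$.

**(F4)** [MN, N] If $Q$ is a simplicial $e$-polytope, $1\le k\le e/2$ and $g_k(Q)=0$, then $(\partial Q)^{[k]}=(\partial Q)^{[e-k+1]}$, and this complex triangulates $Q$.

**(F5)** (McMullen's formula [M1].) For $2k<d$,
$$\sum_v g_k(\operatorname{lk}v)=(k+1)g_{k+1}+(d+1-k)g_k,$$
where $g_{k+1}=0$ if $d=2k+1$.

Finally, Macaulay's theorem gives $\dim B^{k+1}\le(\dim B^k)^2$ for every standard graded algebra $B$ and $k\ge1$.

## 3. From vertex stars to a covering

Fix $1\le k\le d/2$ and put $X_v=(\operatorname{st}v)^{[k]}$. Call $v$ *good* if:

- **(G1)** $X_v$ is Cohen–Macaulay of dimension $d$, and $A^k(X_v)=0$;
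- **(G2)** $X_v=(\operatorname{st}v)^{[d-k]}$;
- **(G3)** if $d=2k$, then $v$ lies in no missing face of $\Delta$ of size $k+1$.

The next proposition is a homological version of the gluing argument in [ANS, §3].

**Proposition 4.** *If all vertices outside $U$ are good, then $U$ satisfies $(\ast)$.*

*Proof.* Regard oriented chains as elements of $\bigwedge\mathbb R^V$. Let $\iota_v$ be contraction with the $v$-th coordinate. These operators anticommute, and the boundary operator is $\partial=\sum_v\iota_v$. Let $z$ be the fundamental cycle of $\Delta$.

For $v\notin U$, the link of $v$ in $X_v$ is Cohen–Macaulay of dimension $d-1$. It supports the $(d-2)$-cycle $\iota_vz$, and hence supports a chain $c_v$ with $\partial c_v=-\iota_vz$.

For distinct $u,v\notin U$, we claim that $\zeta=\iota_uc_v+\iota_vc_u$ vanishes. This is clear if $uv$ is not an edge, so assume it is. We have $\partial\zeta=(\iota_u\iota_v+\iota_v\iota_u)z=0$.

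Every face $\tau\in X_u$ containing $u$ and $v$ also belongs to $X_v$. Indeed, by (G2) all subsets of $\tau$ of size at most $d-k$ lie in $\Delta$. So $F\cup\{v\}\in\Delta$ for all $F\subset\tau$ with $|F|\le k$, using (G3) when $d=2k$.

Thus $\zeta$ is a top-dimensional cycle of $\Lambda=\operatorname{lk}_{X_v}(uv)$, which is Cohen–Macaulay of dimension $d-2$. By (G1), $(\Theta,\ell)$ is a system of parameters for $X_v$, and hence for $\operatorname{st}_{X_v}(uv)$. Therefore
$$\tilde\beta_{d-2}(\Lambda)=h_{d-1}(\Lambda)=\dim A^{d-1}(\operatorname{st}_{X_v}(uv))\le\dim A^{d-1}(X_v)=0.$$
This proves the claim.

By the claim, the equations $\iota_vc=c_v$ for $v\notin U$ prescribe consistent coefficients for a $d$-chain $c$. Give coefficient zero to the subsets of $U$. Every set $\sigma$ in the support of $c$ belongs to $X_v$ for each $v\in\sigma\setminus U$. By (G2), it has the property required in $(\ast)$.

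For $v\notin U$ we have $\iota_v(z-\partial c)=0$, so $z-\partial c$ is a cycle supported on subsets of $U$. Realize all chains as affine singular chains in $\mathbb R^d$. Then $z$ is null-homologous in the closed set
$$\operatorname{conv}U\ \cup\bigcup_{\sigma\in\operatorname{supp}c}\operatorname{conv}\sigma.$$
Since $z$ has winding number $\pm1$ about each interior point of $P$, this set contains $P$. ∎

**Proof of Theorem 3 for $2k<d$.** Put
$$U=\{v:g_k(\operatorname{lk}v)>0\}.\tag{1}$$
All other vertices are good, by (F2) and by (F4) applied to their vertex figures. By (F5) and Macaulay's theorem, $|U|\le(k+1)g_k^2+(d+1-k)g_k$. ∎

## 4. The middle dimension

In this section $d=2k\ge4$ and $g=g_k(P)$. Condition (G2) is now automatic.

By (F2), $\ell:H_v^{k-1}\to H_v^k$ is bijective. For $c$ of degree $k$, let $\rho_v(c)\in H_v^{k-1}$ be the solution of $\ell\rho_v(c)=c$ in $H_v$. For $u,v,w\in V$, not necessarily distinct, define bilinear forms on $H^{k-1}$ by
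$$\Phi_{v;u,w}(a,b)=\int x_v\,\ell\,\rho_v(x_ua)\,\rho_v(x_wb),\qquad \Omega_{v;u,w}=\Phi_{v;u,w}-\Phi_{v;w,u}.$$
Note that $\Omega_{v;u,w}(a,a)=0$. Call $v$ *flat* if $\Omega_{v;u,w}=0$ for all $u,w$.

We show that flat vertices satisfy (G1), that few vertices violate (G3), and that few vertices are not flat.

**Lemma 5.** *Every flat vertex satisfies (G1).*

*Proof.* Put $X=X_v$. Then $H^j(X)=H_v^j$ for $j\le k$, so $A^k(X)=0$.

The symmetric form $(a,b)=\int x_v\ell ab$ on $H_v^{k-1}$ is nondegenerate. The operators $T_ua=\rho_v(x_ua)$ are self-adjoint for it, and $\Phi_{v;u,w}(a,b)=(T_ua,T_wb)$. So flatness says that the $T_u$ commute.

We can therefore define $\varphi:R\to H_v^{k-1}$ by $\varphi(f)=f(T)\ell^{k-1}$, and its kernel is an ideal. For $f$ homogeneous of degree $j\le k$, induction on $j$ gives $\ell\varphi(f)=\ell^{k-j}f$ in $H_v$. By (F2), such an $f$ lies in $\ker\varphi$ exactly when it vanishes in $H_v$.

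Hence $\varphi$ factors through $H(X)$ and is injective on $H^j(X)$ for each $j\le k$. Also $\varphi(\ell f)=\varphi(f)$, because $\sum_uT_u$ is the identity. So multiplication by $\ell$ is injective on $H^j(X)$ for $j\le k$.

The kernel of $\mathbb R[X]\to\mathbb R[\operatorname{st}v]$ lives in degrees at least $k+1$, and $\Theta$ is regular on the target. So the first Koszul homology of $\Theta$ on $\mathbb R[X]$ vanishes in degrees at most $k+1$. By the injectivity just proved, the same holds for the first Koszul homology $\mathcal K$ of $(\Theta,\ell)$.

Let $\bar R=R/(\Theta,\ell)$, a polynomial ring, so that $\mathcal K=\operatorname{Tor}_1^R(\mathbb R[X],\bar R)$. The change-of-rings spectral sequence gives an exact sequence
$$\operatorname{Tor}_2^{\bar R}(A(X),\mathbb R)\longrightarrow\mathcal K\otimes_{\bar R}\mathbb R\longrightarrow\operatorname{Tor}_1^R(\mathbb R[X],\mathbb R).$$
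The left term lives in degrees at most $k+1$, since $A(X)$ lives in degrees at most $k-1$. The right term lives in degrees at most $k$, by the definition of $X$.

Thus $\mathcal K$ is generated in degrees at most $k+1$, and so it is zero. Hence $(\Theta,\ell)$ is a regular sequence of length $d+1$ on $\mathbb R[X]$ with finite-dimensional quotient. This proves (G1). ∎

Bounds like the next one are known [N]; we include the short proof.

**Lemma 6.** *At most $(k+1)(g+g^2)$ vertices violate (G3).*

*Proof.* Let $m$ be the number of missing faces of size $k+1$, and let $\Gamma=\Delta^{[k]}$. The kernel of $\mathbb R[\Gamma]\to\mathbb R[\Delta]$ vanishes below degree $k+1$ and has dimension $m$ in that degree. As $\Theta$ is regular on $\mathbb R[\Delta]$,
$$h_{k+1}+m=\dim H^{k+1}(\Gamma)\le\dim H^k(\Gamma)+\dim A^{k+1}(\Gamma)\le h_k+g^2.$$
Now use $h_k-h_{k+1}=g$. ∎

Write $S=\mathcal S^{k-1}(\Delta)$ and $S_v=\mathcal S^{k-1}(\operatorname{st}v)\subset S$. We also view these as spaces of functionals on $H^{k-1}$.

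**Lemma 7.** *For each subspace $Y\subset S$, at most $k(g+(d+1)\dim Y)$ vertices $v$ satisfy $S_v\cap Y\neq0$.*

*Proof.* Suppose there are $n$ such vertices, and choose $0\ne p_v\in S_v\cap Y$ for each. The forms $y_vp_v$ are supported on $\Delta$. For a fixed term order, each monomial is the leading monomial of at most $k$ of them. So their span has dimension at least $n/k$.

Each of the $d+1$ operators $\theta_i,\ell$ sends $y_vp_v$ to a multiple of $p_v$, and so maps this span into $Y$. Their common kernel on the span lies in $\mathcal S^k(\Delta)$, which has dimension $g$. ∎

**Proposition 8.** *At most $C_d\,g^{4(k-1)}$ vertices are not flat.*

*Proof.* Let $E=\ker(\ell:H^k\to H^{k+1})$. It has dimension $g$ and carries the definite form $\langle\omega,\omega'\rangle=\int\omega\omega'$. Define linear maps $\pi_v,\beta_{uv}:H^{k-1}\to E$ by
$$\langle\pi_va,\omega\rangle=\int x_va\omega\quad(\omega\in E),\qquad \beta_{uv}a=x_v\rho_v(x_ua)-x_u\rho_u(x_va).$$
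The second map takes values in $E$ because $\ell\beta_{uv}a=x_vx_ua-x_ux_va=0$. It is an algebraic form of the stresses on two stars constructed in [NZ1, §3].

For a linear map $f:H^{k-1}\to E$, let $[f]=\{\langle f(\cdot),\omega\rangle:\omega\in E\}$, a space of dimension at most $g$. Both $\pi_v$ and $\beta_{uv}=-\beta_{vu}$ vanish on $\ell H^{k-2}$ and on the kernel of restriction to $H_v$. Hence
$$[\pi_v]\subset S_v,\qquad[\beta_{uv}]\subset S_u\cap S_v.$$

Since $\Phi_{v;u,w}(a,b)=\int x_v\rho_v(x_ua)\,x_wb=\int x_ua\,x_v\rho_v(x_wb)$, we have
$$\begin{aligned}
(\Phi_{v;u,w}-\Phi_{u;v,w})(a,b)&=\langle\beta_{uv}a,\pi_wb\rangle,\\
(\Phi_{u;v,w}-\Phi_{w;v,u})(a,b)&=\langle\pi_va,\beta_{wu}b\rangle,\\
(\Phi_{w;v,u}-\Phi_{v;w,u})(a,b)&=\langle\beta_{vw}a,\pi_ub\rangle.
\end{aligned}$$
Adding gives
$$\Omega_{v;u,w}(a,b)=\langle\beta_{uv}a,\pi_wb\rangle+\langle\pi_va,\beta_{wu}b\rangle+\langle\beta_{vw}a,\pi_ub\rangle.\tag{2}$$

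Put $Y_{uv}=[\beta_{uv}]+[\pi_u]+[\pi_v]$ and $N(u,v)=\{w:S_w\cap Y_{uv}\ne0\}$. By Lemma 7,
$$|N(u,v)|\le M:=k(3d+4)g.$$
We claim that for $w\notin N(u,v)$ and all $a,b$,
$$\langle\beta_{uv}a,\pi_wb\rangle+\langle\pi_va,\beta_{wu}b\rangle+\langle\pi_ua,\beta_{vw}b\rangle=0.\tag{3}$$
Call the left side $\Psi(a,b)$. By (2), $\Psi(a,a)=\Omega_{v;u,w}(a,a)=0$. So $\Psi(\cdot,b)=-\Psi(b,\cdot)$ lies in $Y_{uv}\cap S_w=0$, proving (3).

*Step 1: a constraint on the pairs with $\beta_{uv}\ne0$.* Define the support of $\omega\in E$ to be $\{w:x_w\omega\ne0\}$. By Poincaré duality, $w$ is outside the support exactly when $\langle\omega,\pi_wb\rangle=0$ for all $b$.

Let $U_0$ be the union of all supports of size at most $M$. The elements with such supports span a space with a basis of at most $g$ of them, so $|U_0|\le gM$.

Let $u,v\notin U_0$, and suppose $\pi_ua=\pi_va=0$. By (3), the support of $\omega=\beta_{uv}a$ lies in $N(u,v)$, and hence in $U_0$. Thus $x_u\omega=x_v\omega=0$. But $\omega$ lies in the ideal $(x_u,x_v)$, so $\omega^2=0$, and (F3) gives $\omega=0$.

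This shows that $[\beta_{uv}]\subset[\pi_u]+[\pi_v]$. Write an element of $[\beta_{uv}]\subset S_u\cap S_v$ as $p+q$, with $p\in[\pi_u]\subset S_u$ and $q\in[\pi_v]\subset S_v$. Then $p\in S_v$ and $q\in S_u$. Consequently
$$u,v\notin U_0,\ \ \beta_{uv}\ne0\quad\Longrightarrow\quad[\pi_u]\cap S_v\ne0\ \text{ or }\ [\pi_v]\cap S_u\ne0.\tag{4}$$

*Step 2: a small set meets all these pairs.* Take a maximal family of disjoint pairs $uv$ outside $U_0$ with $\beta_{uv}\ne0$, and let $m$ be its size. Join two distinct pairs $e,e'$ if $e'$ meets $N(e)$ or $e$ meets $N(e')$. This graph has average degree at most $2M$. By Turán's theorem it has an independent set $I$ with $|I|\ge m/(2M+1)$.

Let $e=uv$ and $e'$ be distinct members of $I$, and let $w\in e'$. By (4), $\beta_{wu}=\beta_{vw}=0$. Then (3) shows that $x_w$ annihilates the image of $\beta_e$. The image of $\beta_{e'}$ lies in $(x_w:w\in e')$, so the two images are orthogonal.

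These images are nonzero and the form on $E$ is definite, so $|I|\le g$. Let $U_1$ consist of $U_0$ and the vertices of all $m$ pairs. Then
$$|U_1|\le gM+2g(2M+1),\qquad\beta_{vw}=0\ \text{ for all }v,w\notin U_1.$$

*Step 3: vanishing of $\Omega_{v;u,w}$ for arbitrary $u$.* For $v,w\notin U_1$, formula (2) becomes
$$\Omega_{v;u,w}(a,b)=\langle\beta_{uv}a,\pi_wb\rangle+\langle\pi_va,\beta_{wu}b\rangle.\tag{5}$$
This vanishes if $u\notin U_1$. By (3), it also vanishes if $w\notin N(u,v)$.

Fix $u\in U_1$. For fixed $w$ and $b$, the right side of (5) is a fixed linear function of the vector $(\beta_{uv}a,\pi_va)\in E\oplus E$. Consider the span of these vectors over all $a$ and all $v\notin U_1$. It is already spanned using at most $2g$ vertices $v_j\notin U_1$. If $w$ avoids $U_1$ and the sets $N(u,v_j)$, then (5) vanishes for each $v_j$, and hence for every $v\notin U_1$.

Add all these sets $N(u,v_j)$, for all $u\in U_1$, to $U_1$. We obtain a set $U_2$ with $|U_2|\le|U_1|(1+2gM)=O_d(g^4)$ and
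$$\Omega_{v;u,w}=0\qquad(v\notin U_1,\ w\notin U_2,\ u\in V).\tag{6}$$

*Step 4: conclusion.* For $a'\in H^{k-2}$ and $z\in V$,
$$\Omega_{v;u,w}(x_za',b)+\Omega_{v;w,z}(x_ua',b)+\Omega_{v;z,u}(x_wa',b)=0,$$
since the six $\Phi$-terms cancel in pairs. If $v\notin U_1$ and $z\notin U_2$, the last two terms vanish by (6).

So for $v\notin U_1$, the functional $\Omega_{v;u,w}(\cdot,b)$ kills every monomial containing a variable outside $U_2$. It lies in $S$ by (2). It factors through $H_v$ by definition, so it lies in $S_v$.

The elements of $S$ that kill all those monomials form a space $Y$ of dimension at most $|U_2|^{k-1}$. Every non-flat vertex outside $U_1$ thus has $S_v\cap Y\ne0$. Lemma 7 completes the proof. ∎

**Proof of Theorem 3 for $d=2k$.** Let $U$ consist of the vertices that are not flat or that violate (G3). Lemma 6 and Proposition 8 bound $|U|$. Lemma 5 and Proposition 4 give $(\ast)$. ∎

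## 5. Convex bodies

Let $P_n\to K$, and let $U_n$ satisfy $(\ast)$ for $P_n$. After passing to a subsequence, $U_n$ converges in the Hausdorff metric to a compact set $Z\subset\partial K$. We allow all $U_n$ and $Z$ to be empty.

**Lemma 9.** *Every $x\in\operatorname{int}K\setminus\operatorname{conv}Z$ lies in a simplex with vertices in $\partial K$, not all in $Z$, such that each face of dimension at most $d-k$ having a vertex outside $Z$ lies in $\partial K$. Moreover, $\mathcal E_k\subset Z$.*

*Proof.* For large $n$ we have $x\in P_n\setminus\operatorname{conv}U_n$. Take $\sigma_n$ from $(\ast)$, and pass to a subsequence along which its $d+1$ points converge. A sequence of vertices whose limit is outside $Z$ is eventually outside $U_n$. Limits of supporting hyperplanes of $P_n$ support $K$. So any affinely independent subset of the limit points whose convex hull contains $x$ gives the required simplex. Such a subset exists by Carathéodory's theorem.

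Now let $y\notin Z$ be extreme, and let $O$ be any open ball about $y$ disjoint from $Z$. The compact set $\operatorname{conv}(K\setminus O)$ contains $Z$ but not $y$. So it misses some $x\in\operatorname{int}K$. The simplex for $x$ has a vertex in $O$, and that vertex is a $k$-corner. Hence $y\notin\mathcal E_k$. ∎

**Proof of Theorem 2(i).** Pass to a subsequence with $g_k(P_n)=g$, and take $U_n$ from Theorem 3. Then $|\mathcal E_k|\le|Z|\le C_d\,g^{4k}$. ∎

**Lemma 10.** *If $v$ is a $k$-corner, then the normal cone at $v$ has dimension at least $d-k+1$, and $K$ has a hollow simplex of dimension at least $d-k$.*

*Proof.* In the simplex defining the corner, take a minimal face $\tau=\operatorname{conv}(v,w_1,\dots,w_j)$ that contains $v$ and meets $\operatorname{int}K$. Then $j\ge d-k+1$.

The facet of $\tau$ omitting $w_i$ lies in a supporting hyperplane of $K$. Its outer normal is orthogonal to $w_l-v$ exactly when $l\ne i$. So these $j$ normals are linearly independent.

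The remaining facet of $\tau$ has its boundary in $\partial K$. Hence either that facet or $\tau$ is hollow. ∎

We also use an elementary observation: an extreme point $y$ that is isolated among the extreme points has a $d$-dimensional normal cone. Indeed, for a small open ball $O$ about $y$, the body $K$ is the convex hull of $y$ and the compact set $\operatorname{conv}(K\setminus O)$. A nonempty open set of linear functionals strictly separates the two.

**Proof of Theorem 1.** In case (a), take the neighbourhood to be open. By Lemma 10 it contains no $k$-corner, and by the observation it contains infinitely many extreme points. In case (c), there are no $k$-corners at all and there are infinitely many extreme points. In both cases $\mathcal E_k$ is infinite, so Theorem 2(i) applies.

In case (b), let $O$ be an open ball about the extreme point $y$ such that $O\cap\partial K$ contains no convex set of dimension $d-k$. Suppose $g_k(P_n)$ is bounded along a subsequence. Then we may take $Z$ finite.

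The body $K$ does not coincide near $y$ with the polytope $\operatorname{conv}Z\subset K$, since otherwise $O$ would contain a piece of a facet. So some $x\in\operatorname{int}K$ lies outside both $\operatorname{conv}Z$ and $\operatorname{conv}(K\setminus O)$.

The simplex given by Lemma 9 has a vertex $w\in O$ and a vertex $v\notin Z$, possibly equal. Its dimension exceeds $d-k$. A $(d-k)$-face containing $v$ and $w$ lies in $\partial K$ and meets $O$, a contradiction.

*Sharpness.* Let $k\ge2$. Let $B^k$ be the unit ball of $\mathbb R^k$, and let $\tau\subset\mathbb R^{d-k}$ be a simplex with $0$ in its interior. Put
$$K=B^k\oplus\tau=\operatorname{conv}\big((B^k\times\{0\})\cup(\{0\}\times\tau)\big).$$
This is not a polytope. If simplicial $k$-polytopes $Q_n$ converge to $B^k$, then $Q_n\oplus\tau\to K$. The number $g_k(Q_n\oplus\tau)$ is the coefficient of $t^k$ in $h_{Q_n}(t)(1-t^{d-k+1})$, which is $1$. (These polytopes appear in [NZ1].) We check the three weakened hypotheses.

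The gauge of $K$ is $|p|+\|q\|_\tau$. At a boundary point $(p,q)$ with $p\ne0$, the first component of every normal is parallel to $p$. So near a point of the sphere $\partial B^k\times\{0\}$, all normal cones have dimension at most $d-k+1$.

A set of extreme points of $K$ is cofacial exactly when it contains at most one point of the sphere and omits a vertex of $\tau$. So all proper faces of $K$ have dimension at most $d-k$.

Finally, suppose there were a hollow simplex of dimension at least $d-k+1$. Write its vertices as positive convex combinations of extreme points. Any $d-k+1$ of the extreme points used are cofacial. By the description just given, all of them are cofacial. Then the simplex lies in $\partial K$, a contradiction. ∎

## 6. The Macaulay defect

In this section $1\le k\le d/2-1$. Theorem 2(ii) needs a hypothesis beyond those of Theorem 1. For even $d$, the convex hull of the trigonometric moment curve satisfies (b), yet it is a limit of cyclic polytopes, which have $\delta_k=0$.

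We will prove the following statement, which requires no separation in the graph.

**Proposition 11.** *Fix $d$, $D$ and $0<\alpha<1$. Among simplicial $d$-polytopes with $\delta_k\le D$, the number of vertices $v$ with*
$$0<g_k(\operatorname{lk}v)\le(1-\alpha)g_k$$
*is bounded.*

Take $d+1$ linear forms $\vartheta_0,\dots,\vartheta_d$ whose coefficients are algebraically independent over $\mathbb Q$. Put $B=\mathbb R[\Delta]/(\vartheta)$ and $B_v=\mathbb R[\operatorname{st}v]/(\vartheta)$. Then
$$\dim B^j=g_j\quad(j\le k+1),\qquad\dim B_v^k=g_k(\operatorname{lk}v).$$
The upper bounds follow from (F2) by semicontinuity. The lower bounds hold because any $d$ of the forms are a system of parameters.

We need a version of the cone lemma of [NZ1, §3]. For every monomial $\nu$,
$$x_w\nu\ne0\text{ in }B_v\quad\Longrightarrow\quad x_v\nu\ne0\text{ in }B_v.\tag{7}$$
To see this, row-reduce so that $\vartheta_0=x_v-\sum_{u\ne v}t_ux_u$ and the other forms do not involve $x_v$. The $t_u$ are algebraically independent over the field generated by the coefficients of the other forms. Write $x_v\nu=\mu x_v^j$ with $x_v\nmid\mu$. If $\mu(\sum t_ux_u)^j=0$ in $B_v$, comparing coefficients in the $t_u$ gives $\mu B_v^j=0$. Then $x_w\nu=0$, which proves (7). Taking $\mu=1$ also shows that $x_v^k\ne0$ in $B_v$ whenever $B_v^k\ne0$.

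For $J\subset V$, a *$J$-monomial* is a monomial in the variables $x_v$ with $v\in J$.

**Lemma 12.** *Suppose $g_k(\operatorname{lk}v)>0$ for all $v\in J$. Let $G\subset B^k$ be spanned by the $J$-monomials of degree $k$, and let $e=\dim G$. Then $|J|\le ke^2(e+d+2)$.*

*Proof.* Put $m=k(e+d+2)$, and suppose $|J|>e^2m$. For nonempty $W\subset J$, let $G(W)$ be the kernel of $G\to\bigoplus_{v\in W}B_v^k$. It is a proper subspace, since $x_v^k\ne0$ in $B_v$.

Choose disjoint nonempty sets $W_1,\dots,W_{em}\subset J$ successively, each of size at most $e$, with
$$G(W_i)=G\big(J\setminus(W_1\cup\dots\cup W_{i-1})\big).$$
These proper subspaces form an increasing chain. So $m$ of them equal one subspace $G'$.

Let $\Sigma\ne\emptyset$ be the set of $J$-monomials of degree $k$ whose classes lie outside $G'$, and let $\Sigma'$ be its shadow. By (7), for each $\nu\in\Sigma'$, each of the $m$ sets contains a vertex $v$ with $x_v\nu\in\Sigma$. Hence $k|\Sigma|\ge m|\Sigma'|$.

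Consider the forms in the variables $y$ that are supported on $\Sigma$ and annihilated by all $\vartheta_i$. They form a space of dimension at least $|\Sigma|-(d+1)|\Sigma'|\ge e+1$. They are functionals on $B^k$, and they restrict injectively to $G$. This contradicts $\dim G=e$. ∎

By Macaulay's theorem, initial segments of the reverse lexicographic order minimize shadows, and their shadows are initial segments. This gives
$$\partial_j(a)\sim\gamma_j\,a^{1-1/j}\qquad(a\to\infty),\tag{8}$$
with constants $\gamma_j>0$, and
$$\partial_{j+1}(a+c)\le\partial_{j+1}(a)+\partial_j(c)\qquad(0\le c\le\partial_{j+1}(a)).\tag{9}$$
For (9), take the initial segment of size $a$ and adjoin the first $c$ monomials of its shadow, each multiplied by a new variable.

**Proof of Proposition 11.** As in [H], we pass to monomials and split them according to selected variables.

Suppose there is a sequence of polytopes with $\delta_k\le D$ for which the set $J$ of vertices in question has $|J|\to\infty$. All limits below are along this sequence or a subsequence.

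Let $\mathcal M_j$ be the standard monomial basis of $B^j$ for a lexicographic order in which the variables of $J$ are smallest. Divisors of standard monomials are standard, and the $J$-monomials in $\mathcal M_k$ span $G$. By Lemma 12, the number of variables of $J$ occurring in $\mathcal M_k$ tends to infinity. Thus $g_k\to\infty$. Since $\delta_k\le D$, (8) gives $g_{k+1}/g_k\to\infty$.

Let $t\to\infty$ sufficiently slowly, in particular so that $t=o(g_k)$ and $tg_k=o(g_{k+1})$. Choose $v_t,\dots,v_1\in J$ in this order, together with monomials $\mu_i\in\mathcal M_k$, so that $x_{v_i}$ divides $\mu_i$ but none of the monomials chosen before it.

Let $b_i$ and $b_i'$ count the elements of $\mathcal M_{k+1}$ and $\mathcal M_k$, respectively, that are divisible by $x_{v_i}$ and by no $x_{v_j}$ with $j<i$. Then
$$b_i'\ge\max\{1,\partial_k(b_i)\},\qquad b_i\le\dim x_{v_i}B^k\le\dim B_{v_i}^k\le(1-\alpha)g_k.$$
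For the first inequality, note that $\mu_i$ is counted by $b_i'$. For the shadow bound, divide the $b_i$ monomials by $x_{v_i}$, take the shadow, and multiply back.

Put $C=\partial_{k+1}(g_{k+1}-\sum b_i)$. The monomials divisible by no $x_{v_i}$ show that $g_k-\sum b_i'\ge C$. By (8), $C\sim g_k$, so eventually all $b_i\le(1-\alpha/2)C$.

Whenever $\sum b_i=\sum c_j$ with integers $0\le c_j\le C$, repeated use of (9) gives
$$D\ge\delta_k\ge\sum_i b_i'-\sum_j\partial_k(c_j).\tag{10}$$
We reach a contradiction by choosing the parts $c_j$ so that the right side tends to infinity.

If $k=1$, use $\lceil(1-\alpha/2)t\rceil$ parts. Since $\partial_1\le1$, the right side of (10) is at least $\alpha t/2-1$.

Now let $k\ge2$, and let $p\ge q$ be the two largest $b_i$. If $q\le q_0$ along a subsequence, keep $p$ as one part and merge the others into a second part. The right side of (10) is then at least $t-1-\partial_k(tq_0)$, which tends to infinity.

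Otherwise $q\to\infty$. Put $s=\lfloor\alpha q/2\rfloor$, so that $p+s\le C$. Replace $p,q$ by $p+s,q-s$, and keep the other $b_i$ as parts. Then
$$D\ge\big[\partial_k(q)-\partial_k(q-s)\big]-\big[\partial_k(p+s)-\partial_k(p)\big].\tag{11}$$
We may assume that $q/p$ converges. If the limit is positive, then (8) and the strict concavity of $a^{1-1/k}$ show that the right side of (11) tends to infinity.

Suppose $q/p\to0$. The first bracket is asymptotic to a positive multiple of $q^{1-1/k}$. To bound the second, apply (9), adding $s$ to $p$ in as few pieces of size at most $\partial_k(p)$ as possible. This gives
$$\partial_k(p+s)-\partial_k(p)=O\big(s^{1-1/(k-1)}+sp^{-1/k}\big)=o\big(q^{1-1/k}\big).$$
Again the right side of (11) tends to infinity. ∎

**Proof of Theorem 2(ii).** Suppose $\delta_k(P_n)\le D$ along a subsequence. Take $U_n$ as in (1), and assume $U_n\to Z$.

The points cofacial with a given boundary point form a compact set. So there are finitely many accumulation points $y_1,\dots,y_r$ of $\mathcal E_k$, with $r\ge2$, such that no point is cofacial with each of them.

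It follows that for some $\eta>0$ and all large $n$, the following holds: if $v_i$ is a vertex of $P_n$ within distance $\eta$ of $y_i$ for each $i$, then the stars of $v_1,\dots,v_r$ have no common vertex. Otherwise a limit of common vertices would be cofacial with each $y_i$.

By Lemma 9, $\mathcal E_k\subset Z$. So the number of points of $U_n$ within distance $\eta$ of each $y_i$ tends to infinity. By Proposition 11 with $\alpha=1/r$, for large $n$ we can choose such points $v_i$ with
$$\dim\mathcal S^k(\operatorname{st}v_i)=g_k(\operatorname{lk}v_i)>(1-1/r)\,g_k(P_n).$$
These $r$ subspaces of $\mathcal S^k(\partial P_n)$ have a nonzero common element. Any variable occurring in it gives a common vertex of the stars, a contradiction. ∎

**Proof of the last assertion of Theorem 2.** Let $O$ be an open ball about an extreme point $y$ such that $O\cap\partial K$ is $C^1$ or contains no segment. Theorem 1 gives $g_k(P_n)\to\infty$ for all $1\le k\le d/2$.

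A $k$-corner is a singular point and lies on a boundary segment, so $O$ contains none. No extreme point in $O$ is isolated among the extreme points. In the $C^1$ case this follows from the observation in Section 5, and in the other case all points of $O\cap\partial K$ are extreme. So all extreme points in $O$ are accumulation points of $\mathcal E_k$.

Suppose $z$ were cofacial with each of them. If $O\cap\partial K$ contains no segment, then $z$ would equal each of them, which is absurd.

In the $C^1$ case, a nonempty open set of nonzero linear functionals attain their maximum over $K$ only in $O$, because $y\notin\operatorname{conv}(K\setminus O)$. Each attains its maximum at an extreme point. The supporting hyperplane there is unique, so it contains $z$. Then $z\in O$ has a $d$-dimensional normal cone, contradicting smoothness.

So the hypothesis of Theorem 2(ii) holds, and $\delta_k(P_n)\to\infty$. ∎
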